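\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{question}{Question}

\newcommand{\up}{\upharpoonright}
\newcommand{\mc}{\mathcal}
\newcommand{\ms}{\mathscr}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\cc}{\mathfrak c}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Osc}{Osc}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\val}{val}

\begin{document}

\title{Finite powers of L vector spaces and L fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove in ZFC that for each $n\geq1$, every uncountable field of size at most $\cc$ has a field topology whose $n$th power is an L space and whose next power is neither normal nor weakly paracompact. The same holds for vector spaces of uncountable dimension at most $\cc$. On $\mathbb R$, the last hereditarily Lindel\"of power and the last Lindel\"of power can be prescribed separately. We also obtain a hereditarily Lindel\"of field that is not hereditarily separable and has all finite powers Lindel\"of.
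\end{abstract}

\maketitle

\section{Introduction}

A recurring theme of topological algebra is the extent to which an algebraic structure restricts its compatible topologies. We study this for \emph{L spaces}, that is, non-separable regular spaces all of whose subspaces are Lindel\"of. All spaces are Hausdorff.

\begin{question}\label{q1}
Which fields and vector spaces have a compatible L space topology? How can the finite powers of such a topology behave?
\end{question}

The first ZFC example of an L space is due to Moore \cite{moore}. Peng and Wu \cite{pw} found an L group with non-normal square and also treated higher finite powers of groups. In \cite{pw2}, answering questions of Shakhmatov \cite{shak}, they constructed a real vector space and a field of characteristic $0$ that are L spaces and whose squares are neither normal nor weakly paracompact.

We extend the two theorems of \cite{pw2} to every finite power, every characteristic and every underlying algebraic structure of admissible size.

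\begin{thm}\label{thm1}
Let $k$ be a second countable topological field, $X$ a vector space over $k$ with $\aleph_1\leq\dim X\leq\cc$, and $1\leq n<\omega$. Then $X$ has a vector topology in which $X^n$ is an L space and $X^{n+1}$ is neither normal nor weakly paracompact.
\end{thm}

\begin{thm}\label{thm2}
Let $X$ be a field with $\aleph_1\leq|X|\leq\cc$, and $1\leq n<\omega$. Then $X$ has a field topology in which $X^n$ is an L space and $X^{n+1}$ is neither normal nor weakly paracompact. It can be chosen finer than any given second countable field topology.
\end{thm}

The bounds are necessary. Hereditarily Lindel\"of spaces have at most $\cc$ points, while countable fields and $k$-spaces of countable dimension are separable. This settles the first part of Question \ref{q1}.

In these examples Lindel\"ofness and hereditary Lindel\"ofness fail at the same power. The next theorem separates them. A \emph{local field} is a non-discrete locally compact field, such as $\mathbb R$, $\mathbb C$, $\mathbb Q_p$ or $\mathbb F_p((w))$.

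\begin{thm}\label{thm3}
Let $X$ be a local field or an infinite-dimensional separable real Banach space, and let $1\leq m\leq n<\omega$. Then $X$ has a finer non-separable field topology, respectively vector topology, such that for $1\leq d<\omega$,
\begin{enumerate}
\item $X^d$ is hereditarily Lindel\"of iff $d\leq m$;
\item $X^d$ is Lindel\"of iff $X^d$ is weakly paracompact iff $d\leq n$.
\end{enumerate}
\end{thm}

No other pair of thresholds can be obtained in ZFC, since under PFA every L space has a non-Lindel\"of finite power (Proposition \ref{sharp}). But L spaces are often defined by requiring only that some \emph{subspace} be non-separable. With that definition, $n=\omega$ is possible in ZFC.

\begin{thm}\label{thm4}
Let $X$ be as in Theorem \ref{thm3} and $1\leq m<\omega$. Then $X$ has a finer field topology, respectively vector topology, such that $X$ is not hereditarily separable, $X^d$ is hereditarily Lindel\"of iff $d\leq m$, and all finite powers of $X$ are Lindel\"of.
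\end{thm}

Under $\mathrm{MA}_{\omega_1}$, a countably tight regular space with Lindel\"of finite powers has no L subspace; see \cite[Theorem 7.10]{st89} and \cite[Theorem 1.1]{rz}. By Theorem \ref{thm4}, the tightness hypothesis cannot be removed, even for hereditarily Lindel\"of fields.

The proofs rest on Todorcevic's minimal walks \cite{st87}, Moore's oscillation theorem and the analysis of differences of oscillations in \cite{pw}. Section 3 contains the combinatorics. Section 4 gives one construction that applies to both linear and algebraic independence. Theorems \ref{thm1} and \ref{thm2} are deduced in Sections 5 and 6. Theorems \ref{thm3} and \ref{thm4} are proved in Section 7.

\section{Preliminary}

We write $\Lambda$ for the set of non-zero countable limit ordinals and $a(0)<\dots<a(k-1)$ for the elements of $a\in[\omega_1]^k$. Functions are applied to tuples entrywise, and a tuple is sometimes identified with the set of its entries. Weak paracompactness means that open covers have point-finite open refinements.

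For $0<\beta<\omega_1$ fix a cofinal $C_\beta\subset\beta$ containing $0$ such that $C_\beta\cap\alpha$ is finite for all $\alpha<\beta$.

\begin{defn}[\cite{st87}, \cite{moore}]
For $\alpha\leq\beta$, the walk $\beta=\beta_0>\dots>\beta_k=\alpha$ is given by $\beta_{i+1}=\min(C_{\beta_i}\setminus\alpha)$. For $\alpha<\beta$ put $\varrho_{1\beta}(\alpha)=\max_{i<k}|C_{\beta_i}\cap\alpha|$. Put $L(0,\beta)=\emptyset$ and, for $0<\alpha\leq\beta$,
$$L(\alpha,\beta)=\Big\{\max\bigcup_{j\leq i}(C_{\beta_j}\cap\alpha):i<k\Big\}.$$
For a finite set $E$ of ordinals, $\Osc(s,t;E)$ consists of those $\xi\in E$ that have an immediate predecessor $\xi^-$ in $E$ and satisfy $s(\xi^-)\leq t(\xi^-)$ and $s(\xi)>t(\xi)$. Finally, $\osc(\alpha,\beta)=|\Osc(\varrho_{1\alpha},\varrho_{1\beta};L(\alpha,\beta))|$.
\end{defn}

\begin{fact}[\cite{st87}, \cite{moore}]\label{f1}
Let $0<\alpha<\beta\leq\gamma<\omega_1$.
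\begin{enumerate}
\item $\varrho_{1\alpha}$ and $\varrho_{1\beta}\up\alpha$ differ at finitely many points.
\item $\min L(\alpha,\beta)=\max(C_\beta\cap\alpha)$. If this ordinal is above $L(\beta,\gamma)$, then $L(\alpha,\gamma)=L(\beta,\gamma)\cup L(\alpha,\beta)$.
\end{enumerate}
\end{fact}

\begin{fact}[\cite{moore}]\label{f2}
For each $\delta<\omega_1$, the set $\{\osc(\cdot,\beta)\up\delta:\delta\leq\beta<\omega_1\}$ is countable.
\end{fact}

Indeed, $L(\cdot,\beta)\up\delta$ is determined by the finite sets $C_{\beta_i}\cap\delta$ ($i<k$) along the walk from $\beta$ to $\delta$, and there are countably many possibilities for $\varrho_{1\beta}\up\delta$.

We use the following case of \cite[Theorem 4.3]{moore}.

\begin{thm}[\cite{moore}]\label{moore}
Let $\ms A\subset[\omega_1]^k$ be uncountable and pairwise disjoint, $B\subset\omega_1$ uncountable and $N<\omega$. There are $a\in\ms A$ and $\beta_0,\dots,\beta_N\in B$ above $a$ with $\osc(a(i),\beta_q)=\osc(a(i),\beta_0)+q$ for all $i<k$ and $q\leq N$.
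\end{thm}

Fix $\ZZ$-linearly independent $\theta_\alpha\in\TT=\mathbb R/\ZZ$ ($\alpha<\omega_1$). By Kronecker's Theorem, for each $a\in[\omega_1]^k$ the non-negative multiples of $\theta_a=(\theta_{a(i)})_{i<k}$ are dense in $\TT^k$.

\section{A combinatorial property of $\osc$}

For $\eta\leq\beta$ let $s(\eta,\beta)=\varrho_{1\beta}\up L(\eta,\beta)$, a finite partial function from $\eta$ to $\omega$. For a finite partial function $s$ from $\omega_1$ to $\omega$, let
$$c_s(\alpha)=|\Osc(\varrho_{1\alpha},s;\dom s)|$$
if $\dom s\subset\alpha$, and $c_s(\alpha)=0$ otherwise. The next proposition combines the ideas of \cite[Theorem 5.6]{moore} and \cite[Theorem 7 and Lemma 8]{pw}. We prove it because we need the functions $c_{s_j}$ to be fixed before the sets $a_\eta$ are known.

\begin{prop}\label{shift}
Let $S\subset\Lambda$ be stationary. For $\eta\in S$ let $a_\eta\in[\omega_1\setminus\eta]^k$, and let $\beta_{\eta j}\geq\eta$ $(j<l)$ be countable ordinals, not necessarily distinct, such that $s(\eta,\beta_{\eta j})=s_j$ does not depend on $\eta$. Let $O_i\subset\TT$ $(i<k)$ be non-empty and open. Then there are $\xi<\eta$ in $S$ such that $a_\xi\subset\eta$ and, for $i<k$, $j<l$ and $\alpha=a_\xi(i)$,
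$$\osc(\alpha,\eta)\theta_\alpha\in O_i\quad\text{and}\quad\osc(\alpha,\beta_{\eta j})=\osc(\alpha,\eta)+c_{s_j}(\alpha).$$
\end{prop}

\begin{proof}
We may assume $k\geq1$. For $\eta\in S$ choose $\gamma\in C_\eta$ above every $\dom s_j$ such that $\varrho_{1\eta}$, all $\varrho_{1a_\eta(i)}$ and all $\varrho_{1\beta_{\eta j}}$ agree on $[\gamma,\eta)$. By pressing down, assume that $\gamma$ is constant on $S$.

For each limit $\nu>\gamma$ pick $\eta(\nu)\in S$ above $\nu$. Pressing down again, find an uncountable set $E$ of such $\nu$ on which $\zeta=\max(C_{\eta(\nu)}\cap\nu)$ and $\varrho_{1\eta(\nu)}(\zeta)$ are constant. Note that $\zeta\geq\gamma$. Thin out $E$ so that $a_{\eta(\nu')}\subset\nu$ for $\nu'<\nu$ in $E$, and put $\Gamma=\{\eta(\nu):\nu\in E\}$.

Let $\xi<\eta=\eta(\nu)$ be in $\Gamma$ and $\alpha\in a_\xi$. Then $\zeta<\xi\leq\alpha<\nu$. By Fact \ref{f1},
$$\min L(\alpha,\eta)=\zeta\quad\text{and}\quad L(\alpha,\beta_{\eta j})=\dom s_j\cup L(\alpha,\eta).$$
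The function $\varrho_{1\beta_{\eta j}}$ equals $s_j$ on the first part and $\varrho_{1\eta}$ on the second. There is no oscillation at $\zeta$, since $\varrho_{1\alpha}(\zeta)=\varrho_{1\xi}(\zeta)=\varrho_{1\eta}(\zeta)$. So the required equation holds for all $\xi<\eta$ in $\Gamma$.

By Kronecker's Theorem and compactness, for each $\xi\in\Gamma$ there is $N$ such that every translate of $\{q\theta_{a_\xi}:q\leq N\}$ meets $\prod_iO_i$. One $N$ works for uncountably many $\xi$. Apply Theorem \ref{moore} to these $a_\xi$ and $B=\Gamma$, and take for $\eta$ the appropriate $\beta_q$.
\end{proof}

The next lemma lets us choose a bounded number of values freely while any finite number of other values stay fixed.

\begin{lem}\label{design}
Let $W$ be a non-empty countable set, $N\geq1$, and $\theta\in\TT$ of infinite order. There is $F:\ZZ\to W$ with the following properties.
\begin{enumerate}
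\item[(F1)] The map $z\theta\mapsto F(z)$ is locally constant on $\ZZ\theta$.
\item[(F2)] For finite $J\subset P\subset\ZZ$ with $|J|\leq N$, there is $h_0:P\setminus J\to W$ such that every $h:P\to W$ extending $h_0$ has the form $c\mapsto F(z+c)$ for some $z\in\ZZ$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $G=\ZZ\theta$. By an arc we mean a non-degenerate closed arc with endpoints outside $G$. We define $f:G\to W$ in $\omega$ steps and put $F(z)=f(z\theta)$. After each step, $f$ is defined and locally constant on $A\cap G$, where $A$ is a finite union of arcs and has measure less than $1/N$. There is one step for each $g\in G$ and one for each pair $(P,J)$.

At the step for $g$, if $g\notin A$, add a short arc around $g$ disjoint from $A$ and make $f$ constant on it.

At the step for $(P,J)$, the closed set $\bigcup_{c\in J}(A-c\theta)$ has measure less than $1$, so it misses some $g\in G$. Choose an arc $I$ around $g$ so short that the arcs $I+c\theta$ $(c\in P)$ are pairwise disjoint, adding them to $A$ keeps the measure below $1/N$, and each of them either misses $A$ or is a subset of $A$ on which $f$ is constant. Those with $c\in J$ miss $A$. Make $f$ constant on each new arc with $c\notin J$. For $c\in P\setminus J$, let $h_0(c)$ be the value of $f$ on $I+c\theta$.

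Since $I\cap G$ is homeomorphic to $\mathbb Q$, it has a partition into non-empty relatively clopen sets $I_h$ $(h\in W^J)$. For $c\in J$ give $f$ the value $h(c)$ on $I_h+c\theta$. Any $z$ with $z\theta\in I_h$ now realizes $h_0\cup h$. This gives (F2), and (F1) holds because every $A\cap G$ is open in $G$.
\end{proof}

\section{The general construction}

Recall that a \emph{pregeometry} is a closure operator $\cl$ of finite character with the exchange property. Linear span and relative algebraic closure are the examples we need.

\begin{defn}
A \emph{frame} consists of
\begin{itemize}
\item a pregeometry $(X,\cl)$ of dimension between $\aleph_1$ and $\cc$, and a separable metrizable topology $\tau$ on $X$;
\item a separable metrizable space $Y$, written as an increasing union $\bigcup_{q<\omega}Y_q$, with two distinct points named $0$ and $1$;
\item a set $H\subset Y^X$ containing the constant function $0$,
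\end{itemize}
subject to the following conditions.
\begin{enumerate}
\item[(H1)] Every map from an independent set to $Y$ extends to a member of $H$.
\item[(H2)] If $t\in X^N$ is independent and $x\in\cl(t)$, there is $\Phi_{x,t}:Y^N\to Y$, with continuous restriction to each $Y_q^N$, such that $\varphi(x)=\Phi_{x,t}(\varphi(t))$ for all $\varphi\in H$.
\end{enumerate}
\end{defn}

By (H2), members of $H$ that agree on $A$ agree on $\cl(A)$.

Throughout this section fix a frame and integers $1\leq m\leq n$. Fix a countable $D\subset Y$ containing $0,1$ such that each $D\cap Y_q$ is dense in $Y_q$. Put $N_0=m+1$, $N_1=n+1$ and
$$D_e=\{v\in D^{N_e}:\text{some entry of $v$ equals }e\}\qquad(e<2).$$
Fix surjections $\pi_e:\omega\to D_e$. Let $W$ be the countable set of continuous maps $2^\omega\to\omega$; as in \cite{moore}, these will be evaluated at distinct reals. Let $F_\alpha$ be given by Lemma \ref{design} for $W$, $N=n+1$ and $\theta_\alpha$. For $r\in2^\omega$ put
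$$\val^e_\alpha(r,z)=\begin{cases}\pi_e(F_\alpha(z)(r))&\text{if }z\in\ZZ,\\ z&\text{if }z\in D^{N_e}.\end{cases}$$

\begin{defn}
A \emph{label} of \emph{type} $e<2$ and \emph{height} $\delta\in\Lambda\cup\{0\}$ is a triple $(e,\delta,o)$, where $o:\omega_1\to\ZZ\sqcup D^{N_e}$, $o\up\delta=\osc(\cdot,\beta)\up\delta$ for some $\beta\geq\delta$, and $o$ is given on $[\delta,\omega_1)$ by one of three rules.
\begin{itemize}
\item \emph{Null:} $o(\alpha)=\bar0$.
\item \emph{Step:} for $j<N_e$, $o(\alpha)(j)$ is $1$ if $\alpha\leq\delta+j$ and $0$ otherwise.
\item \emph{Oscillating:} $o(\alpha)=c_s(\alpha)$, for a fixed finite partial function $s$ from $\delta$ to $\omega$.
\end{itemize}
A \emph{labelled basis} is a basis of $X$ partitioned into tuples, called \emph{blocks}. Each block $u$ has a label $(e_u,\delta_u,o_u)$, length $N_{e_u}$ and a real $r_u\in2^\omega$. Distinct blocks have distinct reals.
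\end{defn}

By Fact \ref{f2}, there are countably many labels of each height. Blocks of type $0$ and oscillating labels are needed only in Section 7.

Fix a labelled basis, and for each block $u$ an ordinal $\beta_u\geq\delta_u$ as in the definition of a label. Write $u[\alpha,z]=\val_\alpha^{e_u}(r_u,z)$. Let $\varphi_\alpha\in H$ be determined by
$$\varphi_\alpha(u)=u[\alpha,o_u(\alpha)]\quad\text{for every block }u.$$
\emph{We give $X$ the topology generated by $\tau$ and the maps $\varphi_\alpha$, $\alpha<\omega_1$.} It is Tychonoff and has weight at most $\aleph_1$. A \emph{basic box} of $X^d$ is a set $V\cap[a;\bar U]$, where $a\in[\omega_1]^k$,
$$[a;\bar U]=\{x\in X^d:\varphi_{a(i)}(x)\in U_i\text{ for all }i<k\},$$
and $V$ and the $U_i$ are products of members of fixed countable bases of $\tau$ and $Y$.

\begin{defn}
Let $S\subset\Lambda$ be stationary, and for $\eta\in S$ let $\bar u_\eta=\langle u_{\eta j}:j<l\rangle$ be a list of distinct blocks. The sequence of lists is \emph{uniform} if the type $e_j$ of $u_{\eta j}$ is independent of $\eta$ and there is $I\subset l$ such that
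\begin{itemize}
\item for $j\in I$, the height of $u_{\eta j}$ is at least $\eta$, and $s_j=s(\eta,\beta_{u_{\eta j}})$ is independent of $\eta$;
\item for $j\notin I$, the label of $u_{\eta j}$ is independent of $\eta$.
\end{itemize}
For $\eta\in S$, $\alpha<\omega_1$ and $z\in\ZZ$, let $\psi_{\eta,\alpha,z}\in H$ take the value $u_{\eta j}[\alpha,z+c_{s_j}(\alpha)]$ on $u_{\eta j}$ for $j\in I$, and agree with $\varphi_\alpha$ on all other blocks.
\end{defn}

Any sequence of finite lists of distinct blocks indexed by a stationary set is uniform on a stationary subset. To see this, press down on the heights below $\eta$ and on the domains of the $s_j$, and use that each height has countably many labels.

The next two lemmas concern a uniform sequence.

\begin{lem}\label{reflect}
Let $a_\eta\in[\omega_1\setminus\eta]^k$ and $z_{\eta i}\in\ZZ$ for $\eta\in S$, $i<k$. There are $\xi<\eta$ in $S$ such that, for all $i<k$, the maps $\varphi_{a_\xi(i)}$ and $\psi_{\eta,a_\eta(i),z_{\eta i}}$ agree on $\cl(\bar u_\eta)$.
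\end{lem}

\begin{proof}
For $j\notin I$ write $o_j=o_{u_{\eta j}}$. For $\eta\in S$, $i<k$ and $\alpha=a_\eta(i)$, record:
\begin{enumerate}
\item the functions $w_{ij}=F_\alpha(z_{\eta i}+c_{s_j}(\alpha))$ for $j\in I$;
\item a rational open arc $O_i\ni z_{\eta i}\theta_\alpha$ such that $F_\alpha(z+c_{s_j}(\alpha))=w_{ij}$ whenever $j\in I$ and $z\theta_\alpha\in O_i$, which exists by (F1);
\item for $j\notin I$, the value $o_j(\alpha)$ and, if it is an integer, $F_\alpha(o_j(\alpha))$.
\end{enumerate}
There are countably many possible records, so we may assume that they do not depend on $\eta$. Take $\xi<\eta$ from Proposition \ref{shift}, applied to the ordinals $\beta_{u_{\eta j}}$ $(j\in I)$, and let $\alpha=a_\xi(i)$. For $j\in I$ we have $\alpha<\eta\leq\delta_{u_{\eta j}}$, so
$$F_\alpha(o_{u_{\eta j}}(\alpha))=F_\alpha(\osc(\alpha,\eta)+c_{s_j}(\alpha))=w_{ij}.$$
Thus the two maps agree on $u_{\eta j}$. For $j\notin I$ they agree on $u_{\eta j}$ by (3).
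\end{proof}

\begin{lem}\label{control}
Fix $\eta\in S$ and $\alpha<\omega_1$, and write $u_j=u_{\eta j}$, $\psi_z=\psi_{\eta,\alpha,z}$. Let $x\in\cl(\bar u_\eta)^d$, and let $K$ be the closure of $\{\psi_z(x):z\in\ZZ\}$ in $Y^d$.
\begin{enumerate}
\item If $J\subset I$ and $|J|\leq n+1$, there are $v_j\in D_{e_j}$ $(j\in I\setminus J)$ such that, for any $v_j\in D_{e_j}$ $(j\in J)$, some $z$ satisfies $\psi_z(u_j)=v_j$ for all $j\in I$.
\item If $d\leq m$, then $\varphi_\alpha(x)\in K$.
\item If $d\leq n$ and $\varphi_\alpha(u_j)=\bar0$ for all $j\notin I$, then $\bar0\in K$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $c_j=c_{s_j}(\alpha)$. Apply (F2) to $P=\{c_j:j\in I\}$ and $J'=\{c_j:j\in J\}$ to get $h_0$. For $j\in I\setminus J$ let $v_j=\pi_{e_j}(h_0(c_j)(r_{u_j}))$ if $c_j\notin J'$, and choose $v_j$ arbitrarily otherwise. Suppose the remaining $v_j$ are given. As the $r_{u_j}$ are distinct, for each $c\in J'$ there is $h(c)\in W$ with $\pi_{e_j}(h(c)(r_{u_j}))=v_j$ whenever $c_j=c$. Now (F2) provides $z$.

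(2) and (3). Let $\varphi=\varphi_\alpha$ in (2) and $\varphi=0$ in (3). Put $B=\bigcup_{j\in I}u_j$ and $Z=\bigcup_{j\notin I}u_j$. In both cases $\varphi$ agrees with every $\psi_z$ on $Z$. Among the maximal subsets of $B$ independent over $Z\cup x$, choose $C$ meeting as many blocks as possible. Since $B$ is independent over $Z$ and $B\subset\cl(Z\cup x\cup C)$,
$$|B\setminus C|\leq d.$$
So (1) applies to $J=\{j\in I:u_j\not\subset C\}$ and gives $v_j$ $(j\in I\setminus J)$. By (H1), there is $\psi\in H$ which agrees with $\varphi$ on $Z\cup x$, equals $v_j$ on $u_j$ for $j\in I\setminus J$, and is constantly $e_j$ on $u_j\cap C$ for $j\in J$.\medskip

\noindent\textbf{Claim.} For each $j\in J$, some entry of $\psi(u_j)$ equals $e_j$.

\begin{proof}[Proof of Claim]
This is clear if $u_j$ meets $C$, which always happens in (2). So assume we are in (3) and $u_j\cap C=\emptyset$. Then $2\leq|u_j|\leq n$, hence $e_j=0$.

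Let $C'$ consist of the elements of $C$ that are the only member of $C$ in their block. A block of type $1$ in $B$ has at most $n-2$ entries outside $C$, so it misses $C'$. Therefore the blocks meeting $C'$ have type $0$ and index in $J$, and $\psi$ vanishes on $Z\cup x\cup C'$.

It remains to see that $u_j\subset\cl(Z\cup x\cup C')$. If $t\in u_j$ were a counterexample, we could extend $C'\cup\{t\}$ to a maximal subset of $C\cup\{t\}$ independent over $Z\cup x$. This set has size $|C|$ and omits just one element of $C\setminus C'$. It meets more blocks than $C$ does, a contradiction.
\end{proof}

Choose $q$ with $\psi[Z\cup B]\subset Y_q$. By the Claim, for $j\in J$ the tuple $\psi(u_j)$ is a limit of members of $D_{e_j}$ with entries in $Y_q$. By (1) and (H2), $\varphi(x)=\psi(x)\in K$.
\end{proof}

\begin{prop}\label{hl}
For every labelled basis, $X^m$ is hereditarily Lindel\"of.
\end{prop}

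\begin{proof}
Given points $x_\eta\in X^m$ with basic neighbourhoods $V_\eta$ $(\eta<\omega_1)$, we must find $\xi<\eta$ with $x_\eta\in V_\xi$. Choose lists $\bar u_\eta$ with $x_\eta\subset\cl(\bar u_\eta)$. By pressing down, on some stationary $S$ the lists are uniform and $V_\eta=O\cap[a_\eta;\bar U]$, where $O$ and $\bar U$ are fixed and $a_\eta\in[\omega_1\setminus\eta]^k$. Lemma \ref{control}(2) gives $z_{\eta i}$ with $\psi_{\eta,a_\eta(i),z_{\eta i}}(x_\eta)\in U_i$. Lemma \ref{reflect} then gives $\xi<\eta$ with $x_\eta\in O\cap[a_\xi;\bar U]=V_\xi$.
\end{proof}

We turn to $X^{n+1}$. The topological part of the next proof follows the pattern of \cite[Proposition 14 and Lemma 15]{pw}.

\begin{prop}\label{neg}
Suppose that no block has an oscillating label, and that for each $\delta\in\Lambda$ some block $t_\delta$ has a step label of type $1$ and height $\delta$.
\begin{enumerate}
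\item $X$ is not separable, and $X^{n+1}$ is not weakly paracompact.
\item If all other blocks have null labels of height $0$, then $X^{n+1}$ is not normal.
\end{enumerate}
\end{prop}

\begin{proof}
Call an open box $\prod_{j\leq n}O_j$ \emph{large} if each $O_j$ contains $t_\delta(j)$ for uncountably many $\delta$.\medskip

\noindent\textbf{Claim.} Let $A\subset\Lambda$ be uncountable and let $V_\delta$ be a neighbourhood of $t_\delta$ for $\delta\in A$. There is a basic box $O$ containing uncountably many $t_\delta$ such that every large box $O'\subset O$ has a point lying in $V_\delta$ for infinitely many $\delta$.

\begin{proof}[Proof of Claim]
By the $\Delta$-system lemma, we may assume that $V_\delta=O\cap[a_\delta;\bar U]$ with the $a_\delta\in[\omega_1]^k$ pairwise disjoint. The case $k=0$ is trivial. Let $O'\subset O$ be large. For $\eta\in\Lambda$ choose distinct $u_{\eta0},\dots,u_{\eta n}\in\{t_\delta:\delta\geq\eta\}$ with $y_\eta=(u_{\eta j}(j))_{j\leq n}\in O'$.

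Suppose every $E_\eta=\{\delta\in A:y_\eta\in V_\delta\}$ is finite. Pick $\delta(\eta)\in A\setminus\eta$ with $a_{\delta(\eta)}\cap\eta=\emptyset$. Find a stationary $S$ on which the lists are uniform, $E_\eta\cap\eta=E$ is constant, and $\delta(\xi)<\eta$ whenever $\xi<\eta$. Note that $E\subset\min S$.

Each coordinate projection maps $D_1$ onto $D$. So Lemma \ref{control}(1), with $J=I=n+1$, gives $z_{\eta i}$ with $\psi_{\eta,a_{\delta(\eta)}(i),z_{\eta i}}(y_\eta)\in U_i$. By Lemma \ref{reflect}, there are $\xi<\eta$ in $S$ with $y_\eta\in V_{\delta(\xi)}$. Then $\delta(\xi)\in E$, although $\delta(\xi)\geq\min S$.
\end{proof}

(1) For each $x\in X$ we have $\varphi_\alpha(x)=0$ for all sufficiently large $\alpha$. Since $\varphi_\delta(t_\delta(0))=1$ for $\delta\in\Lambda$, no countable set is dense. Moreover, the open sets
$$G_\alpha=\{x\in X^{n+1}:\varphi_\alpha(x(j))\neq1\text{ for all }j\leq n\}$$
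cover $X^{n+1}$. If $\delta>\alpha$, then $\varphi_\alpha(t_\delta)\in D_1$, so $t_\delta\notin G_\alpha$. Hence any open refinement of this cover has pairwise distinct members $V_\delta\ni t_\delta$ for uncountably many $\delta$. By the Claim with $O'=O$, it is not point-finite.

(2) We first check that $\{t_\delta:\delta\in\Lambda\}$ is closed and discrete. Write $w_{\delta+j}=t_\delta(j)$, and let $T$ be the union of the other blocks. Fix $x\in X^{n+1}$. If $x\subset\cl(T)$, then $G_0$ contains $x$ and no $t_\delta$. Otherwise, let $\gamma$ be least with $x\subset\cl(T\cup\{w_\zeta:\zeta\leq\gamma\})$, and put $T'=T\cup\{w_\zeta:\zeta<\gamma\}$. By finite character and exchange, $w_\gamma$ is defined and belongs to $\cl(T'\cup\{x(j)\})$ for some $j$. Since $\varphi_\gamma$ vanishes on $T'$ but not at $w_\gamma$, we get $\varphi_\gamma(x(j))\neq0$. So
$$G_{\gamma+1}\cap\{y:\varphi_\gamma(y(j))\neq0\}$$
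is a neighbourhood of $x$. It contains $t_\delta$ only if $\delta\leq\gamma\leq\delta+n$, which holds for at most one $\delta$.

There are only $\aleph_1$ basic boxes. So we can split $\{t_\delta:\delta\in\Lambda\}$ into uncountable sets $Z_0,Z_1$ such that any basic box containing uncountably many $t_\delta$ contains uncountably many from each. Both sets are closed. Let $V^0\supset Z_0$ and $V^1\supset Z_1$ be open. Apply the Claim with $V_\delta=V^0$ for $t_\delta\in Z_0$ to get $O$. As $X$ is hereditarily Lindel\"of, for all but countably many $\delta$ every open box around $t_\delta$ is large. Since $O\cap Z_1$ is uncountable, there is a large box $O'\subset O\cap V^1$. By the Claim it meets $V^0$.
\end{proof}

\begin{cor}\label{main}
For every frame and $n\geq1$, there are $\varphi_\alpha\in H$ $(\alpha<\omega_1)$ which together with $\tau$ generate a topology such that $X^n$ is an L space and $X^{n+1}$ is neither normal nor weakly paracompact.
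\end{cor}

\begin{proof}
Take $m=n$. Split a basis into blocks of length $n+1$, assign distinct reals, and label the blocks as in Proposition \ref{neg}(2). Apply Propositions \ref{hl} and \ref{neg}.
\end{proof}

\section{Topological vector space}

\begin{proof}[Proof of Theorem \ref{thm1}]
The characteristic functions of an almost disjoint family of size $\cc$ are linearly independent in $k^\omega$. So $X$ embeds linearly in $k^\omega$ and has a separable metrizable vector topology. Let $\tau$ be any such topology. Let $\cl$ be linear span, $Y=Y_q=k$, and $H$ the set of all linear functionals. This is a frame. Any topology generated by $\tau$ and linear functionals is a vector topology, so Corollary \ref{main} finishes the proof.
\end{proof}

\section{Topological field}

For Theorem \ref{thm2} it suffices, by Corollary \ref{main}, to find a frame on the field $X$ in which $\tau$ refines the given topology and in which $\tau$ together with any subset of $H$ generates a field topology.

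Call a polynomial $P(T_0,\dots,T_{N-1},Z)$ over a field $k$ \emph{good} if it is irreducible and $\partial_ZP\neq0$. If $t$ is algebraically independent over $k$, then $P(t,Z)$ is irreducible and separable over $k(t)$ by Gauss's Lemma, so its roots are simple. Every element separable algebraic over $k(t)$ is a root of such a polynomial.

In characteristic $0$ we use derivations. Refining a field topology by derivations is a known device; see \cite{dwy} and \cite[Lemma 4.1]{wal}.

\begin{proof}[Proof of Theorem \ref{thm2} in characteristic $0$]
Since $X$ embeds in $\mathbb C$, it has a second countable field topology. Let $\tau$ be any such topology. Let $k$ be a subfield over which $X$ has uncountable transcendence degree, for instance $\mathbb Q$. Let $\cl(A)$ be the algebraic closure of $k(A)$ in $X$, let $Y=Y_q=(X,\tau)$, and let $H$ be the set of derivations $X\to X$ vanishing on $k$.

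The values of a derivation on a transcendence basis can be chosen freely, which gives (H1). If $t$ is independent, $P$ is good and $P(t,x)=0$, then (H2) holds with
\begin{equation}\label{der}
\Phi_{x,t}(v)=-\sum_{i<N}\frac{\partial_{T_i}P(t,x)}{\partial_ZP(t,x)}\,v(i).
\end{equation}
Additivity and the rules $\varphi(xy)=x\varphi(y)+y\varphi(x)$ and $\varphi(x^{-1})=-x^{-2}\varphi(x)$ show that the generated topologies are field topologies.
\end{proof}

A perfect field of characteristic $p$ has no non-zero derivations. We replace them by homomorphisms into a perfect ring of power series.

\begin{proof}[Proof of Theorem \ref{thm2} in characteristic $p$]
Let $\Omega$ be the algebraic closure of $\mathbb F_p((w))$ with its non-archimedean absolute value. By continuity of roots, the countable algebraic closure of $\mathbb F_p(w)$ is dense in $\Omega$. As $\Omega$ has transcendence degree $\cc$, we may assume $X\subset\Omega$. Let $\tau$ be the join of the induced topology and the given one, if any. Let $\cl(A)$ be the algebraic closure of $\mathbb F_p(A)$ in $X$.

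Put $R_q=\Omega[[\varepsilon^{1/p^q}]]$ and $R=\bigcup_qR_q$. Let $Y_q$ be the maximal ideal of $R_q$ and $Y=\bigcup_qY_q$, with $\varepsilon$ as the point named $1$. Topologize $R$ by the submultiplicative ultrametric seminorms
$$\Big\|\sum_rf_r\varepsilon^r\Big\|_M=\max_{r\leq M}|f_r|\qquad(M<\omega).$$
Then $R$ is a separable metrizable topological ring, and convergence in each $R_q$ is coefficientwise. The Frobenius map is an automorphism and a homeomorphism of $R$. Inversion is continuous on the units. Indeed, if $f,g$ are units and $\|f-g\|_M\|f^{-1}\|_M<1$, the identity $g^{-1}-f^{-1}=g^{-1}(f-g)f^{-1}$ first gives $\|g^{-1}\|_M\leq\|f^{-1}\|_M$ and then $\|g^{-1}-f^{-1}\|_M\leq\|f^{-1}\|_M^2\|f-g\|_M$.

A \emph{lift} of a subfield $K\subset\Omega$ is a ring homomorphism $\sigma:K\to R$ with $\sigma(x)-x\in Y$ for all $x$. Let
$$H=\{\sigma-\mathrm{id}:\sigma\text{ is a lift of }X\}.$$
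Together with $\tau$, a family of maps $\sigma-\mathrm{id}$ generates the same topology as the corresponding homomorphisms $\sigma$. By the preceding paragraph, this is a field topology.

For (H1), extend the given map to $g:T\to Y$, where $T$ is a transcendence basis of $\Omega$. The substitution $t\mapsto t+g(t)$ sends non-zero elements of $\mathbb F_p[T]$ to units, so it defines a lift of $\mathbb F_p(T)$. As $R$ is perfect, this extends to the perfect closure. Take a maximal further extension to a lift $\sigma:K\to R$. Then $K$ is perfect, so each $x\in\Omega$ is a simple root of its minimal polynomial over $K$. The $\sigma$-image of this polynomial has coefficients in some $R_q$, and by Hensel's Lemma it has a root in $x+Y_q$. So $\sigma$ extends to $K(x)$. Thus $K=\Omega$, and we restrict $\sigma$ to $X$.

For (H2), let $t$ be independent and $x\in\cl(t)$. Choose $i$ and a good $P$ over $\mathbb F_p$ with $P(t,y)=0$, where $y=x^{p^i}$. The formal implicit function theorem gives a power series $G_{t,y}(V)$ without constant term such that
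$$P(t+V,\,y+G_{t,y}(V))=0.$$
Its coefficients are polynomials, depending only on $P$, in $t$, $y$ and $1/\partial_ZP(t,y)$. For a lift $\sigma$, the polynomial $P(\sigma(t),Z)$ has only one root in $y+Y$, because $y$ is a simple root modulo $Y$. Hence $\sigma(y)=y+G_{t,y}(\sigma(t)-t)$, and we can take
\begin{equation}\label{lift}
\Phi_{x,t}(v)=G_{t,y}(v)^{1/p^i}.
\end{equation}
For $v\in Y_q^N$, each coefficient of $G_{t,y}(v)$ is a polynomial in finitely many coefficients of $v$. So the restriction of $\Phi_{x,t}$ to $Y_q^N$ is continuous.
\end{proof}

One example can serve as both the vector space and the field.

\begin{cor}
For each $n\geq1$ there is a topological field $X$ containing $\mathbb C$ with its usual topology, and hence also a real and complex topological vector space, such that $X^n$ is an L space and $X^{n+1}$ is neither normal nor weakly paracompact.
\end{cor}

\begin{proof}
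Let $X$ be the field of meromorphic functions on $\mathbb C$. Convergence in measure on the unit disc is a second countable field topology $\tau$ on $X$ (cf.\ \cite{wil}). The functions $\exp(\lambda z)$, for $\mathbb Q$-linearly independent $\lambda$, are algebraically independent over $\mathbb C$. Apply the characteristic $0$ proof with $k=\mathbb C$. The derivations vanish on $\mathbb C$, so its topology is unchanged.
\end{proof}

\section{More on Lindel\"of powers}

In this section $X$ is as in Theorem \ref{thm3} and $\tau$ is its original Polish topology. We use the frames above, with $k=\mathbb Q$ for a field of characteristic $0$. A local field of characteristic $p$ is a finite extension of $\mathbb F_p((w))$, so it is a topological subfield of $\Omega$. In all cases the dimension is $\cc$, and the independent tuples form a $G_\delta$ subset of $(X,\tau)^N$.

\begin{fact}\label{f3}
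For each $N$, the pairs $(x,t)\in X\times X^N$ with $t$ independent and $x\in\cl(t)$ are covered by countably many $\tau$-closed sets $G$ with the following property. On $\{(x,t)\in G:t\text{ is independent}\}$ we have $x\in\cl(t)$, and $(x,t)\mapsto\Phi_{x,t}(v)$ is $\tau$-continuous for each $v\in Y^N$.
\end{fact}

\begin{proof}
For Banach spaces use $\{(\sum_i\lambda_it(i),t):\max_i|\lambda_i|\leq M\}$, $M<\omega$. Closedness and continuity of the coefficients follow from compactness. For fields use the sets $\{P(t,x)=0\}$ or $\{P(t,x^{p^i})=0\}$ with $P$ good, together with \eqref{der} or \eqref{lift}.
\end{proof}

We now choose the basis by a Bernstein-type recursion. Such recursions are a classical way to make powers Lindel\"of; see \cite{prz}. Call a subset of $\prod_{j<l}(X^{N_{e_j}}\times2^\omega)$ \emph{free} if the $X$-entries of all its points, taken together, are distinct and independent, and all their $2^\omega$-entries are distinct.

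\begin{lem}\label{bern}
Let $\mc L$ be a set of labels containing the null labels. There is a labelled basis with labels in $\mc L$ such that the following holds. If $l\geq1$, $\lambda_j\in\mc L$ has type $e_j$ for $j<l$, and $A\subset\prod_{j<l}((X,\tau)^{N_{e_j}}\times2^\omega)$ is analytic with an uncountable free subset, then there are distinct blocks $u_j$ with labels $\lambda_j$ such that $\langle(u_j,r_{u_j}):j<l\rangle\in A$.
\end{lem}

\begin{proof}
First, such an $A$ has a free subset of size $\cc$. Let $g:\omega^\omega\to A$ be a continuous surjection. Choose an uncountable $E\subset\omega^\omega$ without isolated points that $g$ maps injectively onto a free set. For each $k$, the tuples in $\overline E^{\,k}$ whose images are distinct and form a free set make up a $G_\delta$ set. It is dense, since it contains all injective tuples from $E$. Mycielski's Theorem \cite[19.1]{kec} gives a Cantor subset of $\overline E$ all of whose injective tuples lie in these comeager sets. Its image is as required.

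List $X$ and all requirements $(A,\bar\lambda)$ in order type $\cc$. At a given stage, let $B$ be the set of basis elements already chosen, so $|B|<\cc$. Let $A'\subset A$ be free of size $\cc$, and let $B'\subset B$ be maximal independent over the entries of $A'$. By finite character, $B$ lies in the closure of $B'$ and the entries of fewer than $\cc$ points of $A'$. Every other point of $A'$ has entries independent over $B$. Pick one whose reals are unused, and use it to define $l$ new blocks with labels $\lambda_j$.

If the element of $X$ listed at this stage is not yet in the closure of the blocks, add one more block containing it, with a null label and a new real, keeping the union of the blocks independent. At the end this union is a basis.
\end{proof}

\begin{prop}\label{lind}
Take a labelled basis as in Lemma \ref{bern}.
\begin{enumerate}
\item If $\mc L$ consists of all null and step labels, then $X^n$ is Lindel\"of.
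\item If $\mc L$ consists of all labels, then $X^d$ is Lindel\"of for every $d<\omega$.
\end{enumerate}
\end{prop}

\begin{proof}
In case (1) put $d=n$. Let $x_\eta\in X^d$ for $\eta<\omega_1$. Since the weight is at most $\aleph_1$, it suffices to find $y$ each of whose neighbourhoods contains $x_\eta$ for uncountably many $\eta$.

Choose lists $\bar u_\eta$ with $x_\eta\subset\cl(\bar u_\eta)$. After passing to a subsequence and reindexing, they have length $l$ and form a $\Delta$-system of sets of blocks, with each root block in a fixed position. Find a stationary $S$ on which the lists are uniform and, for each $i<d$, the pair $(x_\eta(i),\bar u_\eta)$ lies in a fixed set $G_i$ from Fact \ref{f3}. Root positions are not in $I$.

Using $\tau$, form the Polish space $\mc P=X^d\times\prod_{j<l}(X^{N_{e_j}}\times2^\omega)$. Let $\mc P'$ consist of the points $\kappa=(x,\langle u_j,r_j\rangle_{j<l})$ such that $\bar u$ is independent and $(x(i),\bar u)\in G_i$ for all $i$. It contains
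$$\kappa_\eta=(x_\eta,\langle u_{\eta j},r_{u_{\eta j}}\rangle_{j<l})\qquad(\eta\in S).$$

Let $M$ be a countable elementary submodel of a large $H(\chi)$ containing all these objects and a countable base of $\mc P$. Put $\delta=M\cap\omega_1$. By Fact \ref{f2}, there is a stationary $S^*\subset S\setminus\delta$ on which each $o_{u_{\eta j}}\up\delta$ is constant. Define labels $\lambda_j\in\mc L$, with functions $o_j$, as follows.
\begin{itemize}
\item For $j\notin I$, $\lambda_j$ is the common label of the $u_{\eta j}$. It belongs to $M$, so its height is less than $\delta$.
\item For $j\in I$, $\lambda_j=(e_j,\delta,o_j)$, where $o_j\up\delta=o_{u_{\eta j}}\up\delta$ for $\eta\in S^*$. For $\alpha\geq\delta$ put $o_j(\alpha)=\bar0$ in case (1) and $o_j(\alpha)=c_{s_j}(\alpha)$ in case (2).
\end{itemize}
For $\alpha<\omega_1$ define $\Psi_\alpha:\mc P'\to Y^d$ by
$$\Psi_\alpha(x,\langle u_j,r_j\rangle_{j<l})(i)=\Phi_{x(i),\bar u}\big(\langle\val_\alpha^{e_j}(r_j,o_j(\alpha))\rangle_{j<l}\big).$$
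This map is continuous by Fact \ref{f3}, since $\val$ is locally constant in $r_j$.

Let $Q$ be the closed set of points of $\mc P$ each of whose neighbourhoods contains $\kappa_\eta$ for stationarily many $\eta\in S^*$. By second countability, $\kappa_\eta\in Q$ for all but non-stationarily many $\eta\in S^*$. On $Q$ the root coordinates are constant and the conditions given by the $G_i$ hold. Project $Q$ to the non-root positions, and discard the points that use the real of a root block. The result is analytic and has an uncountable free subset. So Lemma \ref{bern} gives
$$\kappa=(y,\langle u_j,r_{u_j}\rangle_{j<l})\in Q$$
in which the $u_j$ are distinct blocks with labels $\lambda_j$. (If all positions are root positions, any point of $Q$ will do.) Then $\kappa\in\mc P'$ and $\varphi_\alpha(y)=\Psi_\alpha(\kappa)$ for all $\alpha$. We show that $y$ is as required.

Let $O\cap[a;\bar U]$ be a basic neighbourhood of $y$, where $O=V\cap[a^*;\bar U^*]$, $a^*\subset\delta$ and $a\in[\omega_1\setminus\delta]^k$. Choose an open neighbourhood $V'\in M$ of $\kappa$ such that on $V'\cap\mc P'$ the first coordinate lies in $V$, each $\Psi_{a^*(i)}$ takes values in $U_i^*$, and each $\Psi_{a(i)}$ takes values in $U_i$. The set
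$$S'=\{\eta\in S:\kappa_\eta\in V'\text{ and }o_{u_{\eta j}}\up a^*=o_j\up a^*\text{ for all }j<l\}$$
belongs to $M$, and it is stationary because $\kappa\in Q$. For $\eta\in S'$ and $\alpha\in a^*$ we have $\varphi_\alpha(x_\eta)=\Psi_\alpha(\kappa_\eta)$, so $x_\eta\in O$. Moreover,
\begin{itemize}
\item[$(*)$] for all $\eta\in S'$ and $i<k$ there is $z$ with $\psi_{\eta,a(i),z}(x_\eta)\in U_i$.
\end{itemize}
In case (2) this holds because $\psi_{\eta,a(i),0}(x_\eta)=\Psi_{a(i)}(\kappa_\eta)$. In case (1), $o_j(a(i))=\bar0$ for all $j<l$. So $\bar0=\varphi_{a(i)}(y)\in U_i$, and Lemma \ref{control}(3) applies.

Suppose that
\begin{itemize}
\item[$(\dagger)$] $x_\eta\in[a;\bar U]$ for only countably many $\eta\in S'$.
\end{itemize}
Both $(*)$ and $(\dagger)$ are statements about $a$ with parameters in $M$, and $a\cap\delta=\emptyset$. By elementarity, for every $\xi<\omega_1$ some $a_\xi\in[\omega_1\setminus\xi]^k$ satisfies both. Intersecting $S'$ with a club, we get a stationary $S''$ such that $x_\eta\notin[a_\xi;\bar U]$ for all $\xi<\eta$ in $S''$. But $(*)$ for the sets $a_\eta$, together with Lemma \ref{reflect} on $S''$, gives $\xi<\eta$ with $x_\eta\in[a_\xi;\bar U]$. So $(\dagger)$ fails, as required.
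\end{proof}

\begin{proof}[Proof of Theorems \ref{thm3} and \ref{thm4}]
For Theorem \ref{thm3} use case (1) of Proposition \ref{lind}. For Theorem \ref{thm4} use case (2) with $n=m$. By Sections 5 and 6, we get a vector or field topology. Every label in $\mc L$ is carried by a block, by Lemma \ref{bern} with $l=1$ and $A$ the whole space.

By Proposition \ref{hl}, $X^m$ is hereditarily Lindel\"of. For $\delta\in\Lambda$ choose a block $u_\delta$ with a step label of type $0$ and height $\delta$. Then $\varphi_\delta(u_\gamma)$ equals $\bar0$ if $\gamma<\delta$, equals $\bar1$ if $\gamma=\delta$, and has an entry $0$ if $\gamma>\delta$. So $\{u_\delta:\delta\in\Lambda\}$ is discrete, and $X^{m+1}$ is not hereditarily Lindel\"of. Also, $\{u_\delta(0):\delta\in\Lambda\}$ is a non-separable subspace of $X$. This proves Theorem \ref{thm4}.

In case (1), Proposition \ref{neg}(1) shows that $X$ is not separable and $X^{n+1}$ is not weakly paracompact. Higher powers contain closed copies of $X^{n+1}$, and regular Lindel\"of spaces are paracompact. Theorem \ref{thm3} follows.
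\end{proof}

Finally we show that, in ZFC, the space of Theorem \ref{thm4} cannot be made non-separable, and the case $m<n$ of Theorem \ref{thm3} cannot be extended to all the fields of Theorem \ref{thm2}. We claim no novelty here. Part (1) uses Todorcevic's side condition method \cite{st89}, and its conclusion is quoted under $\mathrm{MA}_{\omega_1}$ in the proof of \cite[Proposition 5.1]{mss}. By Theorem \ref{thm4}, it is essential in that statement that the whole space be non-separable.

\begin{prop}\label{sharp}
\begin{enumerate}
\item Under PFA, every L space has a non-Lindel\"of finite power.
\item Under MA, if $X$ is a hereditarily Lindel\"of topological group, $|X|<\cc$ and $X^d$ is Lindel\"of, then $X^d$ is hereditarily Lindel\"of.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $X$ be regular and non-separable with Lindel\"of finite powers. We find an uncountable discrete subspace. By Lindel\"ofness, some $x^*\in X$ has no neighbourhood contained in the closure of a countable set. Fix a large regular $\chi$. Consider triples $(N,x,U)$, where $N\prec H(\chi)$ is countable and contains $X$ and $x^*$, $U\ni x$ is open, and $\overline U\cap N=\emptyset$. A condition is a finite set of triples, any two of which can be ordered so that $(N,x,U)\in N'$ and $x'\notin U$. Conditions are ordered by reverse inclusion.

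A condition $p\in N$ can be extended by a triple with model $N$. Indeed, the complement of the closures of its open sets is a neighbourhood of $x^*$, so it is not contained in $\overline{X\cap N}$.

For properness, let $M$ be a countable elementary submodel of a sufficiently large $H(\chi')$ containing the poset and its parameters. We show that any condition with a triple whose model is $M\cap H(\chi)$ is $M$-generic. Let $r$ extend it and lie in a dense open set $\mc D\in M$. Put $r_0=r\cap M$, and let $\bar x\in X^k$ list the points of the triples in $r\setminus r_0$. For $r'\in\mc D$ containing $r_0$, let $U(r')$ be the union of the open sets of $r'\setminus r_0$. The family of all sets $(X\setminus\overline{U(r')})^k$ belongs to $M$. It covers $X^k\cap M$, as witnessed by $r'=r$, so it covers $X^k$. It has a countable subcover in $M$. Hence $\bar x$ misses $U(r')$ for some such $r'\in M$, and then $r\cup r'$ is a condition.

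By PFA there is a filter whose models cover $\omega_1$. The points of its triples form an uncountable discrete set.

(2) The identity is a $G_\delta$ point, so $X$ is a Lindel\"of space with a $G_\delta$ diagonal. It therefore has a coarser separable metrizable topology. Under MA, all subsets of a separable metrizable space of size less than $\cc$ are $F_\sigma$. So every subset of $X^d$ is $F_\sigma$, and hence Lindel\"of.
\end{proof}

Two points are left undecided by our arguments.

\begin{question}
Can $X^{n+1}$ be made non-normal in Theorem \ref{thm3} when $m<n$? Can $X^\omega$ be made Lindel\"of in Theorem \ref{thm4}?
\end{question}

\begin{thebibliography}{99}

\bibitem{dwy} P. Dittmann, E. Walsberg and J. Ye, When is the \'etale open topology a field topology?, arXiv:2208.02398.

\bibitem{kec} A. S. Kechris, Classical Descriptive Set Theory, Springer, New York, 1995.

\bibitem{mss} N. May, S. Spadaro and P. Szeptycki, A new class of spaces with all finite powers Lindel\"of, arXiv:1302.5287.

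\bibitem{moore} J. T. Moore, A solution to the L space problem, J. Amer. Math. Soc., 19 (2006), 717--736.

\bibitem{pw} Y. Peng and L. Wu, A Lindel\"of group with non-Lindel\"of square, Adv. Math., 325 (2018), 215--242.

\bibitem{pw2} Y. Peng and L. Wu, L vector spaces and L fields, Sci. China Math., 67 (2024), 2195--2216.

\bibitem{prz} T. C. Przymusi\'nski, Normality and paracompactness in finite and countable Cartesian products, Fund. Math., 105 (1980), 87--104.

\bibitem{rz} D. Repov\v s and L. Zdomskyy, A new Lindel\"of topological group, arXiv:1002.4508.

\bibitem{shak} D. B. Shakhmatov, A comparative survey of selected results and open problems concerning topological groups, fields and vector spaces, Topology Appl., 91 (1999), 51--63.

\bibitem{st87} S. Todorcevic, Partitioning pairs of countable ordinals, Acta Math., 159 (1987), 261--294.

\bibitem{st89} S. Todorcevic, Partition Problems in Topology, Contemp. Math., 84, Amer. Math. Soc., Providence, 1989.

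\bibitem{wal} E. Walsberg, Derivations and gt-henselian field topologies, arXiv:2509.02889.

\bibitem{wil} J. H. Williamson, On topologising the field $C(t)$, Proc. Amer. Math. Soc., 5 (1954), 729--734.

\end{thebibliography}

\end{document}
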